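# The phase transition for strong components in high-dimensional random digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the random digraph obtained from a graph by keeping each of the two orientations of each edge independently with probability $p$. Let $p_c$ be the critical probability of bond percolation on the same graph.

For the hypercube on $n=2^m$ vertices we treat the whole weakly supercritical regime. If $p=(1+\varepsilon)p_c$ with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, then with high probability the largest strong component has $(4+o(1))\varepsilon^2n$ vertices and all others have $o(\varepsilon^2n)$. For lattices satisfying the triangle condition, including $\mathbb Z^d$ for every $d\ge11$, we prove that the density of the infinite strong component is of order $(p-p_c)^2$. This establishes the predicted relation $\beta_{\rm scc}=2\beta$ in high dimensions.

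## 1 Introduction

The phase transition of the binomial random digraph $D(n,p)$ was found by Karp [19] and Łuczak [23]. For $p=c/n$ with $c>1$, *with high probability* (*whp*) there is a unique strong component of linear size. It has $(\theta^2+o(1))n$ vertices, where $\theta n$ is the asymptotic size of the giant component of $G(n,c/n)$. The square appears because a vertex of this component must both reach and be reached by many vertices, and these two events are almost independent.

Łuczak and Seierstad [24] followed this picture down to the critical window. For $p=(1+\varepsilon)/n$ with $\varepsilon\to0$ and $\varepsilon^3n\to\infty$, the largest strong component has $(4+o(1))\varepsilon^2n$ vertices. Inside the window its size is of order $n^{1/3}$, and Goldschmidt and Stephenson [15] found the scaling limit.

For undirected graphs, the near-critical theory has been extended to hosts with non-trivial geometry. Van der Hofstad and Nachmias [17] proved that the giant component of the percolated hypercube has $(2+o(1))\varepsilon n$ vertices as soon as $\varepsilon^3n\to\infty$. On high-dimensional lattices the percolation probability vanishes at $p_c$ with exponent $\beta=1$ [5, 14, 16].

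Our knowledge of near-critical strong components on such hosts comes mostly from physics. De Noronha et al. [27] argued that forward and backward connections should decorrelate, so that the density of the infinite strong component has exponent $\beta_{\rm scc}=2\beta$. Simulations of Wang and Li [30] indicate mean-field behaviour above six dimensions. The obstacle to a proof is that paths into and out of a vertex can share arcs. The two events are therefore positively correlated, and the correlation must be controlled on the scale $\varepsilon^2$, which may be far smaller than the probability of lying on a short cycle.

In this paper we control this correlation. We obtain the Łuczak–Seierstad asymptotics for the largest strong component on the hypercube (Theorem 2.1), and $\beta_{\rm scc}=2$ under the triangle condition (Theorem 2.3). The main tool is an exploration argument that bounds the correlation by the expected weighted size of the local strong component of a vertex.

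## 2 Model and main results

We first define the model and state the results. We then outline the proofs and compare the results with earlier work.

### 2.1 Random digraph model

Let $G$ be the Cayley graph of an abelian group $V$ with respect to a finite symmetric generating set. We consider the hypercube $Q^m$, with $V=\mathbb Z_2^m$ and $n=2^m$, and *lattices*, by which we mean the case $V=\mathbb Z^d$.

Replace each edge by two opposite arcs, and declare each arc *open* independently with probability $p$. The open arcs form the digraph $D_p$. We write $G_p$ for ordinary bond percolation on $G$.

Paths are directed and self-avoiding, and may have length zero. We write $x\to y$ if there is an open path from $x$ to $y$, and $\operatorname{dist}(x,y)$ for the least length of such a path. Put
$$C^+(v)=\{x:v\to x\},\qquad C^-(v)=\{x:x\to v\},\qquad S(v)=C^+(v)\cap C^-(v).$$
The sets $S(v)$ are the *strong components*, and $L_i(D_p)$ is the size of the $i$-th largest one. The component of $v$ in $G_p$ is denoted by $C(v)$. Define
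$$\tau_p(x)=\mathbb P(x\in C(0)),\qquad \chi(p)=\sum_x\tau_p(x),\qquad \nabla(p)=(\tau_p*\tau_p*\tau_p)(0).$$

On a lattice, $p_c$ is the usual critical probability, and the *triangle condition* is $\nabla(p_c)<\infty$. We set $\theta(p)=\mathbb P(|C(0)|=\infty)$ and $\theta_{\rm s}(p)=\mathbb P(|S(0)|=\infty)$. On the hypercube, following [9], $p_c$ is defined by $\chi(p_c)=\lambda n^{1/3}$ for a sufficiently small constant $\lambda>0$, and asymptotics refer to $m\to\infty$.

### 2.2 Main results

**Theorem 2.1.** *Let $G=Q^m$ and $p=(1+\varepsilon)p_c$, where $\varepsilon=\varepsilon(m)>0$ satisfies $\varepsilon\to0$ and $\varepsilon^3n\to\infty$. Then whp*
$$L_1(D_p)=(4+o(1))\varepsilon^2n\qquad\text{and}\qquad L_2(D_p)=o(\varepsilon^2n).$$

In this regime $L_1(D_p)$ is of larger order than $n^{1/3}$. On the other side of $p_c$ it is of smaller order.

**Theorem 2.2.** *Let $G=Q^m$ and $p=(1-\varepsilon)p_c$, with $\varepsilon$ as in Theorem 2.1. Then whp $L_1(D_p)=o(n^{1/3})$.*

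Our last result concerns lattices.

**Theorem 2.3.** *Let $G$ be a lattice satisfying the triangle condition. There is a constant $C$ such that, for every $p>p_c$, almost surely $D_p$ has exactly one infinite strong component, and*
$$\theta(p)^2\le\theta_{\rm s}(p)\le C\,\theta(p)^2 .$$
*Moreover, $\theta_{\rm s}(p)=\Theta((p-p_c)^2)$, and $\mathbb E|S(0)|<\infty$ at $p=p_c$.*

**Remark 1.** The triangle condition holds for the nearest-neighbour lattice with $d\ge11$ [14] and for sufficiently spread-out lattices with $d>6$ [16]. Theorem 2.3 requires only that $\nabla(p_c)$ be finite, not that it be close to $1$.

### 2.3 Proof sketch

For the upper bounds we reveal an out-ball around a vertex and then search backwards from that vertex. The backward search uses fresh randomness, except that it restarts whenever it enters the out-ball. Each restart happens at a vertex strongly connected to the root. The correlation is thus controlled by the size of the local strong component (Section 3).

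Two strongly connected vertices are joined by a ladder of arc-disjoint paths, and we bound sums over ladders by Hölder's inequality (Section 4). This suffices when $\nabla$ is close to $1$. When $\nabla$ is merely finite, the sum over ladders may diverge. We then sum only over their long cycles, and show separately that long runs of short cycles are exponentially unlikely (Section 7).

For the lower bound in Theorem 2.1 we count the vertices with two disjoint arms by the second moment method. We then use Reimer's inequality to show that almost all of them lie in one strong component (Section 5).

### 2.4 Related work

Bollobás, Gotsman and Shamir [7] showed that the random directed hypercube becomes strongly connected at $p=1/2$. Alimohammadi, Borgs and Saberi [3] determined the giant strong component on expanders for fixed $p$. Their error term $o(n)$ does not resolve the weakly supercritical regime. Newman, Grassberger and Ziff [26] give precise numerical results in two dimensions.

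The model has recently been studied rigorously by Liu, Rolla and Shi [22], whose full text we were unable to consult. We claim no novelty for the uniqueness statement or the lower bound in Theorem 2.3, which follow from a classical coupling. The contribution of that theorem is the upper bound and the finiteness statement.

Counting locally large vertices by two moments and then showing that they merge is the scheme used for weakly supercritical random graphs by Bollobás and Riordan [8] and by Kang, Koch and Pachón [18]. Other borrowed tools are credited where they appear.

## 3 Forward and backward explorations

Let $B(t)=\{x:\operatorname{dist}(0,x)\le t\}$. Let $\operatorname{rad}^+$ be the supremum of $\operatorname{dist}(0,x)$ over $x\in C^+(0)$, and define $\operatorname{rad}^-$ in the same way with all arcs reversed. Put
$$\Gamma(r)=\Gamma_p(r)=\sup_{0\in A\subseteq V}\mathbb P\big(\operatorname{rad}^+\ge r\text{ in the induced digraph }D_p[A]\big).$$
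Reversing all arcs preserves the law of $D_p$, so $\Gamma$ also bounds $\operatorname{rad}^-$. Finally, let
$$\ell(b)=\operatorname{dist}(0,b)+\operatorname{dist}(b,0),\qquad S_R=\{b:\ell(b)\le R\},\qquad W_R=\mathbb E\sum_{b\in S_R}\ell(b).$$
If $b\in S_R$, then all geodesics from $0$ to $b$ and from $b$ to $0$ lie in $S_R$.

We use Harris's inequality and the BK inequality $\mathbb P(E\circ F)\le\mathbb P(E)\mathbb P(F)$ [6], where $\circ$ denotes disjoint occurrence. By Reimer's theorem [28], the latter holds for arbitrary events in a finite product space.

### 3.1 Comparison with undirected percolation

The following coupling goes back to McDiarmid [25]; see also [19, 21].

**Lemma 3.1.** *In every induced subgraph of $G$ the following hold.*

1. *The sequence of out-spheres around a vertex in $D_p$ has the same law as the sequence of spheres in $G_p$. In particular, $\mathbb P(x\to y)=\tau_p(y-x)$ in $G$.*
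2. *If the subgraph is finite and $U,U'$ are disjoint, then*
$$\mathbb P(C^+(u)=U,\ C^-(v)=U')=\mathbb P(C(u)=U,\ C(v)=U').$$

*Proof.* Breadth-first search inspects each edge at most once and in only one direction, which gives (1).

The directed event in (2) has three independent parts. The vertex $u$ reaches all of $U$ inside $U$. All of $U'$ reaches $v$ inside $U'$. For each edge leaving $U$ or $U'$, one specified arc is closed. By (1), each part has the same probability as its undirected analogue. ∎

We often compare two values $p'\le p$ by *thinning*, as in [29]. Keep each arc of $D_p$ with probability $p'/p$ to obtain $D_{p'}$. Suppose that every configuration in an event $E$ has a set of at most $R$ open arcs whose retention preserves $E$. Then
$$\mathbb P_p(E)\le (p/p')^R\,\mathbb P_{p'}(E).\tag{1}$$
This applies to $\{\operatorname{dist}(0,x)\le R\}$, to $\{\operatorname{rad}^+\ge R\}$ in any induced subgraph, to $\{\ell(b)=j\}$ for $j\le R$, and to $\{b,b'\in S_{R/2}\}$.

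We need the following published results.

**Lemma 3.2.** *On the hypercube, with constants independent of $m$, and on lattices satisfying the triangle condition:*

- (a) *$\chi((1-\eta)p_c)\le C/\eta$ for $0<\eta\le1$* [2, 9, 10];
- (b) *$\Gamma_{p_c}(r)\le C/r$ for $r\ge1$* [20, 17].

*On such lattices:*

- (c) *$\theta(p_c)=0$* [5], *$\theta(p)\ge c(p-p_c)$ for $p>p_c$* [1], *and $G_p$ almost surely has at most one infinite component* [12].

*On the hypercube:*

- (d) *$\nabla(p)\le1+C(\chi(p)^3/n+1/m)$ for $p\le p_c$* [10];
- (e) *for $p$ as in Theorem 2.1, $\mathbb P(|C(0)|\ge k)\le(2+o(1))\varepsilon$ whenever $\varepsilon^2k\to\infty$* [17, Proposition A.1];
- (f) *for $p$ as in Theorem 2.1, whp the largest component of $G_p$ has $(2+o(1))\varepsilon n$ vertices* [17, Theorem 1.1].

Applying (1) with $p'=(1-1/(2t))p_c$ and with $p'=p_c$, respectively, we obtain for $p\ge p_c$ and $t\ge1$
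$$\mathbb E|B(t)|\le C(p/p_c)^t\,t,\qquad \Gamma(t)\le C(p/p_c)^t/t.\tag{2}$$

### 3.2 Joint survival

**Lemma 3.3.** *For every integer $r\ge1$,*
$$\mathbb P(\operatorname{rad}^+\ge2r,\ \operatorname{rad}^-\ge2r)\le\Gamma(r)\,\mathbb E\big[|S_{3r}|;\operatorname{rad}^+\ge2r\big]+2r^{-2}W_{4r}.$$

*Proof.* Reveal $U=B(2r-1)$ and all arcs with tail in $U$. This determines whether $\operatorname{rad}^+\ge2r$. We now explore $C^-(0)$ in steps, starting with $X_0=\emptyset$ and $b_1=0$.

At the start of step $i$ we have a set $X_{i-1}$ and a vertex $b_i\in U\setminus X_{i-1}$ with $\operatorname{dist}(b_i,0)\le r$. The revealed arcs are those with tail in $U$ or head in $X_{i-1}$. Let
$$A_i=\{b_i\}\cup\big(V\setminus(U\cup X_{i-1})\big).$$
The step *succeeds* if $b_i$ has in-radius at least $r$ in $D_p[A_i]$, and then we stop. Paths to $b_i$ in $A_i$ use only unrevealed arcs, so the conditional probability of success is at most $\Gamma(r)$.

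If the step fails, let $Y_i$ be the set of vertices that reach $b_i$ in $D_p[A_i]$. Reveal all arcs with head in $Y_i$; these determine both $Y_i$ and the failure. Put $X_i=X_{i-1}\cup Y_i$. By induction, every $x\in X_i$ has $\operatorname{dist}(x,0)\le2r-1$, and every open arc entering $X_i$ has its tail in $U$.

If no open arc enters $X_i$, then $C^-(0)=X_i$ and $\operatorname{rad}^-<2r$, and we stop. Otherwise let $b_{i+1}$ be a vertex outside $X_i$ minimising $\operatorname{dist}(\cdot,0)$, with ties broken by a fixed rule. All arcs on a geodesic from such a vertex have their heads in $X_i$. Hence $b_{i+1}$ and its distance to $0$ are determined by the revealed arcs, $b_{i+1}\in U$, and $\operatorname{dist}(b_{i+1},0)\le2r$. If this distance exceeds $r$, we stop with an *overflow*. If not, we go to step $i+1$.

Thus $\operatorname{rad}^-\ge2r$ forces a success or an overflow. The steps performed have distinct roots $b_i$, all in $S_{3r}$. Summing over the steps bounds the probability of $\operatorname{rad}^+\ge2r$ together with a success by the first term of the lemma.

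An overflow gives a vertex $b\in S_{4r}$ with $\operatorname{dist}(b,0)>r$. The vertices on its geodesic to $0$ contribute at least $1+\dots+r\ge r^2/2$ to $\sum_{x\in S_{4r}}\ell(x)$. Markov's inequality gives the second term. ∎

**Lemma 3.4.** *Suppose that $C_1\ge1$ and $\mathbb E|B(t)|\le C_1t$ for $1\le t\le r$. Then*
$$\mathbb P(\operatorname{rad}^+\ge2r,\ \operatorname{rad}^-\ge2r)\le\Gamma(r)^2+2C_1\big(\Gamma(r)+1/r\big)^2\,W_{4r}.$$

*Proof.* Fix $b\ne0$ and $1\le j\le r/2$. For $j\le t<2j$, the arcs with tail in $B(t-1)$ determine whether $\ell(b)=j$. If $\operatorname{rad}^+\ge2r$, then some vertex of $B(t)\setminus B(t-1)$ has out-radius at least $r$ after $B(t-1)$ is deleted. Given those arcs, this has probability at most $|B(t)\setminus B(t-1)|\,\Gamma(r)$. Summing over $t$ gives
$$j\,\mathbb P(\ell(b)=j,\ \operatorname{rad}^+\ge2r)\le\Gamma(r)\,\mathbb E\big[|B(2j)|;\ell(b)=j\big].$$

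Order the closed walks through $0$ and $b$ by length, breaking ties arbitrarily. Condition on the first open one being a given walk $w$ of length $j$. The arcs outside $w$ then have the product law conditioned on a decreasing event. Every vertex of $B(2j)$ is reached from one of the at most $j$ vertices of $w$ by a path of length at most $2j$ using no arc of $w$. By Harris's inequality, the conditional expectation of $|B(2j)|$ is at most $j\cdot2C_1j$. Therefore
$$\mathbb P(\ell(b)=j,\ \operatorname{rad}^+\ge2r)\le2C_1\Gamma(r)\,j\,\mathbb P(\ell(b)=j).$$

The expected number of $b\in S_{3r}$ with $\ell(b)>r/2$ is at most $2W_{4r}/r$. Adding the term $b=0$, we get
$$\mathbb E\big[|S_{3r}|;\operatorname{rad}^+\ge2r\big]\le\Gamma(r)+\big(2C_1\Gamma(r)+2/r\big)W_{4r}.$$
Now apply Lemma 3.3. ∎

## 4 Ladders

### 4.1 The structure of a return path

A *lace* on $[0,k]$ is a sequence of intervals $[t_i,s_i]$, $1\le i\le N$, with integer endpoints satisfying
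$$0=t_1<t_2\le s_1<t_3\le s_2<\dots<t_N\le s_{N-1}<s_N=k.$$
For $N=1$ this means $0=t_1<s_1=k$. The notion comes from the lace expansion [11].

**Lemma 4.1.** *Let $P=(v_0,\dots,v_k)$ be a path with $k\ge1$, and let $Q$ be a path from $v_k$ to $v_0$. Then there are a lace on $[0,k]$ and pairwise arc-disjoint subpaths $Q_i$ of $Q$, from $v_{s_i}$ to $v_{t_i}$, that use no arc of $P$.*

*Proof.* Cut $Q$ at its visits to $P$. Keep the pieces that lead from some $v_s$ to some $v_t$ with $t<s$. They use no arc of $P$, and their intervals $[t,s]$ cover the real interval $[0,k]$. A minimal subcover is a lace. ∎

The endpoints of the lace cut $P$ into $2N-1$ *lines*. These are alternately *rails*, of which there are $N$, and *rungs*, which correspond to the overlaps $[t_{i+1},s_i]$. The paths $Q_i$ are $N$ further lines, the *returns*. Rails and returns have distinct endpoints, while a rung may have length zero.

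The abstract multigraph with these $3N-1$ lines as edges is the *ladder* $\mathcal L_N$. It is a chain of $N$ cycles in which consecutive cycles share a rung. Its two *ends*, corresponding to $v_0$ and $v_k$, have degree two.

### 4.2 A bound on diagrams

Call a multigraph *admissible* if its edges can be coloured with three colours so that deleting any one colour class leaves a spanning tree. The triangle is admissible. Admissibility is preserved by the following operation:

> **(O)** Subdivide an edge, and join the new vertex to an old vertex by a new path of length two.

Indeed, give both halves of the subdivided edge its old colour, and give the two new edges the other two colours.

**Lemma 4.2.** *The following multigraphs are admissible.*

1. *A ladder with one edge subdivided by a vertex $y$.*
2. *A multigraph obtained from one in (1) by subdividing an edge by a vertex $x$ and attaching a second ladder, one end of which is split so that its two edges end at $y$ and at $x$.*

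*Proof.* A ladder can be lengthened at an end $z$ by applying (O) to an edge at $z$, with $z$ as the old vertex. The ladder $\mathcal L_1$ with a subdivided edge is a triangle. The ladder $\mathcal L_2$ with a subdivided rung is $K_{2,3}$, which arises from a triangle by (O). Every multigraph in (1) is obtained from one of these two by lengthening at the ends.

For (2), one application of (O) creates $x$ and joins it to $y$. We then lengthen the second ladder. ∎

For $f\in\ell^2(V)$, let $\|f\|_*$ be the $L^3$ norm of its Fourier transform $\hat f$, with respect to the Haar probability measure on the dual group. On $\mathbb Z^d$, put $\phi_M(x)=\prod_i(1-|x_i|/M)_+$. Then $\hat\phi_M$ is the Fejér kernel, so $\|f\|_*<\infty$ implies
$$\|f\phi_M\|_*\le\|f\|_*\qquad\text{and}\qquad\lim_{M\to\infty}\|f-f\phi_M\|_*=0.\tag{3}$$

The next lemma is a case of the generalised Hölder inequality; compare [4].

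**Lemma 4.3.** *Let $H$ be admissible, and let each edge $e$ carry an even function $f_e\ge0$ with $\|f_e\|_*<\infty$. Summing over all maps $z$ from the vertices of $H$ to $V$ that send one fixed vertex to $0$, we have*
$$\sum_z\prod_{e=uv}f_e(z_u-z_v)\le\prod_e\|f_e\|_*.$$

*Proof.* By (3) and monotone convergence, we may assume that each $f_e$ has finite support. Orient $H$ arbitrarily. By Fourier inversion the sum equals $\mathbb E\prod_e\hat f_e(k_e)$, where $(k_e)$ is a Haar-distributed circulation on $H$ with values in the dual group.

A circulation can be prescribed freely on the complement of any spanning tree, and is determined by its values there. Hence the $k_e$ in one colour class are independent and uniform. Apply Hölder's inequality to the products over the three colour classes. ∎

If $\chi(p)<\infty$, then $\hat\tau_p\ge0$ [2], and so $\|\tau_p\|_*^3=\nabla(p)$.

### 4.3 The second moment of a strong component

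**Lemma 4.4.** *There is an absolute constant $C$ such that, if $V$ is finite and $\nabla(p)\le3/2$, then*
$$\mathbb E(|S(0)|-1)^2\le C(\nabla(p)-1)^{1/3}.$$

*Proof.* Let $\sigma=\tau_p-\mathbf 1_{\{0\}}$. Then $\hat\sigma\ge-1$ and $\int\hat\sigma=0$, so
$$\int|\hat\sigma|^3\le\int(\hat\sigma^3+3\hat\sigma^2)=\nabla(p)-1.$$
Put $a=(\nabla(p)-1)^{1/3}$ and $T=\nabla(p)^{1/3}$. Then $\|\sigma\|_*\le a\le T=\|\tau_p\|_*$ and $a^2T\le(3/8)^{1/3}<1$.

Let $b,b'\in S(0)\setminus\{0\}$. Lemma 4.1 gives an open copy $H$ of some $\mathcal L_N$, with ends $0$ and $b$ and with arc-disjoint lines. If $b'$ is a vertex of $H$, we subdivide a line at $b'$ and obtain a diagram as in Lemma 4.2(1).

Otherwise, take open paths from some $y\in H$ to $b'$ and from $b'$ to some $x\in H$, with no other vertices in $H$. Apply Lemma 4.1 to them, treating $x$ and $y$ as a single vertex. This gives a second ladder, with $N'$ cycles say, that is arc-disjoint from $H$. We obtain a diagram as in Lemma 4.2(2).

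Apply the BK inequality, with weight $\sigma$ for each rail or return that has not been subdivided, and weight $\tau_p$ for all other lines. In the first case there are $3N$ lines, and at least $2N-1$ of them have weight $\sigma$. In the second case there are $3(N+N')$ lines, and at least $2(N+N')-2$ have weight $\sigma$. Each subdivision can be chosen in at most $3N$ ways. By Lemma 4.3,
$$\mathbb E(|S(0)|-1)^2\le\sum_{N\ge1}3N\,a^{2N-1}T^{N+1}+\sum_{N,N'\ge1}9N^2a^{2(N+N')-2}\,T^{N+N'+2}\le Ca.\qquad∎$$

## 5 Large components: proof of Theorem 2.1

Let $p_0=(1-\varepsilon)p_c$. By Lemma 3.2(a) and (d),
$$\chi(p_0)=O(1/\varepsilon),\qquad\nabla(p_0)=1+o(1).\tag{4}$$
Fix a large constant $K$ and put
$$r=3\lceil K^4/\varepsilon\rceil,\qquad\mu=\varepsilon^2/K^2,\qquad\rho=(p/p_0)^r=O_K(1).$$
We write $\delta$ for any quantity with $\lim_{K\to\infty}\limsup_{m\to\infty}|\delta|=0$; its value may change from line to line. Constants in $O(\cdot)$ without a subscript do not depend on $K$. By a diagonal argument, Lemma 3.2(e) gives
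$$\mathbb P(|C^+(0)|\ge K/\varepsilon^2)\le(2+\delta)\varepsilon.\tag{5}$$

We use two ghost fields, in the sense of [1]. Each vertex is a *source* with probability $\mu$ and a *sink* with probability $\mu$, all choices being independent of each other and of $D_p$. Let $\zeta$ be the probability that $C^+(0)$ contains a sink, and $\zeta_r$ the probability that $B(r)$ does.

**Lemma 5.1.** *We have $\Gamma(r)\le(2+\delta)\varepsilon$, $\zeta=(2+\delta)\varepsilon$ and $\zeta_r=(2+\delta)\varepsilon$.*

*Proof.* We use the thin-level argument of [20]. Let $s=r/3$. By (2), $\Gamma(s)\le\Gamma(\lceil1/\varepsilon\rceil)=O(\varepsilon)$.

Suppose that, in some induced subgraph, $\operatorname{rad}^+\ge r$ and $|B(r)|\le K^3/\varepsilon^2$. Then some sphere of radius in $[s,2s)$ has at most $K^3/(s\varepsilon^2)$ vertices. The search must reach the first such sphere and then continue for $s$ more levels from one of its vertices. Hence, uniformly over induced subgraphs,
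$$\mathbb P\big(\operatorname{rad}^+\ge r,\ |B(r)|\le K^3/\varepsilon^2\big)\le\frac{K^3}{s\varepsilon^2}\,\Gamma(s)^2=O(\varepsilon/K).\tag{6}$$
Together with (5), this proves the bound on $\Gamma(r)$.

By (2),
$$\mathbb E\min\{|C^+(0)|,K/\varepsilon^2\}\le\mathbb E|B(\lceil1/\varepsilon\rceil)|+K\varepsilon^{-2}\,\Gamma(\lceil1/\varepsilon\rceil)=O(K/\varepsilon).$$
So (5) gives $\zeta\le(2+\delta)\varepsilon+O(\mu K/\varepsilon)=(2+\delta)\varepsilon$. Since $\mu\varepsilon n\to\infty$, whp the largest component of $G_p$ contains a sink. Lemmas 3.1 and 3.2(f) therefore give $\zeta\ge(2-o(1))\varepsilon$.

Finally, (6) gives $0\le\zeta-\zeta_r\le O(\varepsilon/K)+\Gamma(r)e^{-K}$. ∎

**Lemma 5.2.** *We have $\mathbb P(|S(0)|>r)\le(4+\delta)\varepsilon^2$.*

*Proof.* By (1), (4) and Lemma 4.4,
$$\mathbb E(|S_{4r}|-1)^2\le\rho^8\,\mathbb E_{p_0}(|S(0)|-1)^2=o(1).$$
Every $b\in S_{4r}$ has $\ell(b)\le2(|S_{4r}|-1)$, so $W_{4r}=o(1)$. By (2), Lemma 3.4 applies with $C_1=O_K(1)$. With Lemma 5.1, it shows that both radii are at least $2r$ with probability at most $(4+\delta)\varepsilon^2$.

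Suppose instead that $|S(0)|>r$ and, say, $\operatorname{rad}^+<2r$. If some $b\in S(0)$ has $\operatorname{dist}(b,0)=r$, then its geodesic to $0$ provides $r+1$ vertices of $S_{3r}$. If there is no such $b$, then $S(0)=S_{3r}$. In both cases $|S_{3r}|-1\ge r$. By the first display, this has probability $o(r^{-2})=o(\varepsilon^2)$. ∎

We turn to the lower bound. Call $v$ *good* if there are arc-disjoint open paths, each of length at most $r$, from a source to $v$ and from $v$ to a sink. We call these paths the *arms* of $v$. Let $E_v$ be the event that $v$ is good, and let $Z$ be the number of good vertices.

Write $\kappa(x)=\mathbb P(\operatorname{dist}(0,x)\le r)$. By (1), $\kappa\le\rho\tau_{p_0}$. Since $\hat\tau_{p_0}\ge0$, the function $\tau_{p_0}^{*3}$ is largest at $0$. So (4) gives
$$\|\kappa\|_1=O_K(1/\varepsilon),\qquad\|\kappa^{*3}\|_\infty=O_K(1),\qquad\sum_{b\ne0}\kappa(b)\,\kappa^{*2}(b)\le\rho^3(\nabla(p_0)-1)=o(1).\tag{7}$$

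**Lemma 5.3.** *We have $\mathbb EZ=(4+\delta)\varepsilon^2n$.*

*Proof.* The BK inequality gives $\mathbb P(E_0)\le\zeta_r^2$.

For the lower bound, reveal the sinks, the set $U=B(r)$, and the arcs with tail in $U$. Let $F$ be the event that $U$ contains a sink. On $F$, the vertex $0$ is good if some open path of length at most $r$ from a source to $0$ avoids $U\setminus\{0\}$. Such a path uses only unrevealed arcs. By the BK inequality, one exists with conditional probability at least $\zeta_r-\zeta_r\sum_{b\in U\setminus\{0\}}\kappa(b)$.

Next, $\mathbb P(F,\ b\in U)\le\zeta_r\kappa^{*2}(b)$. To see this, split a geodesic to a nearest sink at its last vertex on a geodesic to $b$, and apply the BK inequality. By (7),
$$\mathbb P(E_0)\ge\zeta_r^2\Big(1-\sum_{b\ne0}\kappa(b)\kappa^{*2}(b)\Big)=(1-o(1))\zeta_r^2.$$
Lemma 5.1 completes the proof. ∎

**Lemma 5.4.** *We have*
$$\sum_{u,v}\mathbb P\big((E_u\cap E_v)\setminus(E_u\circ E_v)\big)=O_K(\varepsilon n)=o(\varepsilon^4n^2).$$
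*In particular, $\operatorname{Var}Z=o(\varepsilon^4n^2)$.*

*Proof.* Fix $u$, and let $P$ be the walk formed by the two arms of $u$. On the event in question, an arm of $v$ shares a vertex with $P$. Stop the out-arm of $v$ at its first vertex $x$ on $P$, if there is one. Start the in-arm at its last vertex $y$ on $P$, if there is one. The shortened arms are arc-disjoint from $P$ and from each other. An arm that misses $P$ also uses a different source or sink from those of $P$.

Suppose that only the out-arm meets $P$. The vertex $x$ comes before or after $u$ on $P$. By the BK inequality, the total contribution of this case is at most
$$2\zeta_r^3\sum_{x,v}\kappa(x-u)\kappa(x-v)=2\zeta_r^3\|\kappa\|_1^2=O_K(\varepsilon).$$
The same bound holds if only the in-arm meets $P$.

Suppose that both arms meet $P$. Summing over $v$ gives a factor $\kappa^{*2}(x-y)$. There are six orders of $u,x,y$ along $P$. Each contributes at most $\zeta_r^2\kappa^{*4}(0)$ if $u$ is in the middle, and at most $\zeta_r^2\|\kappa\|_1\kappa^{*3}(0)$ otherwise. Both are at most $\zeta_r^2\|\kappa\|_1\|\kappa^{*3}\|_\infty=O_K(\varepsilon)$.

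Summing over $u$ proves the first claim. The second follows because $\mathbb P(E_u\circ E_v)\le\mathbb P(E_u)\mathbb P(E_v)$. ∎

It remains to connect the good vertices. Let $F_{u,v}$ be the event that $u$ reaches a sink, a source reaches $v$, and $u\not\to v$.

**Lemma 5.5.** *We have $\sum_{u,v}\mathbb P(F_{u,v})\le\delta\varepsilon^2n^2$.*

*Proof.* The relation $u\not\to v$ means that $C^+(u)$ and $C^-(v)$ are disjoint. By Lemma 3.1(2), we may therefore work in $G_p$. There we count pairs $u,v$ in different components such that $C(u)$ contains a sink and $C(v)$ contains a source.

Let $Y^+$ and $Y^-$ count the vertices whose component contains a sink and a source, respectively. Let $\tilde Y^\pm$ count those outside the largest component. We have $\mathbb EY^\pm=\zeta n=(2+\delta)\varepsilon n$. Whp the largest component alone contributes $(2-o(1))\varepsilon n$ to each of $Y^\pm$. Hence
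$$\mathbb E\tilde Y^\pm\le\delta\varepsilon n,\qquad\mathbb E(Y^\pm-2\varepsilon n)_+\le\delta\varepsilon n.\tag{8}$$

Let $Y_u$ be the number of vertices outside $C(u)$ that are counted by $Y^-$. We must bound $\mathbb E\sum'_uY_u$, where $\sum'$ runs over the vertices counted by $Y^+$. Given $C(u)$ and the sinks, $Y_u$ is stochastically dominated by $Y^-$. So
$$\mathbb E{\sum_u}'(Y_u-2\varepsilon n)_+\le\zeta n\cdot\delta\varepsilon n.$$
For $u$ in the largest component we have $Y_u=\tilde Y^-$. Therefore
$${\sum_u}'\min\{Y_u,2\varepsilon n\}\le2\varepsilon n\,\tilde Y^++Y^+\min\{\tilde Y^-,2\varepsilon n\}\le2\varepsilon n\big(\tilde Y^++\tilde Y^-+(Y^+-2\varepsilon n)_+\big).$$
Take expectations and use (8). ∎

*Proof of Theorem 2.1.* Suppose that $E_u\circ E_v$ holds and $u\not\to v$. Then $F_{u,v}$ is certified by the out-arm of $u$ with its sink, the in-arm of $v$ with its source, and all closed arcs. The other two arms, with their source and sink, are disjoint from this certificate and from each other. Reimer's inequality gives
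$$\mathbb P(E_u\circ E_v,\ u\not\to v)\le\zeta_r^2\,\mathbb P(F_{u,v}).$$
By Lemmas 5.4 and 5.5, the expected number of pairs of good vertices with $u\not\to v$ is at most $\delta\varepsilon^4n^2$.

We apply Markov's and Chebyshev's inequalities, enlarging $\delta$. With probability at least $1-\delta$, there are at most $\delta\varepsilon^4n^2$ such pairs and $Z\ge(4-\delta)\varepsilon^2n$. In that case some good vertex $u$ has at most $\delta\varepsilon^2n$ good vertices outside $S(u)$. Letting $K\to\infty$, we conclude that whp
$$L_1(D_p)\ge(4-o(1))\varepsilon^2n.\tag{9}$$

Now let $X$ be the number of vertices in strong components of size greater than $r$. Lemma 5.2 gives $\mathbb EX\le(4+\delta)\varepsilon^2n$. Since $r=o(\varepsilon^2n)$, (9) shows that whp $X\ge L_1(D_p)\ge(4-o(1))\varepsilon^2n$. Hence $\mathbb E(X-4\varepsilon^2n)_+\le\delta\varepsilon^2n$, and so $X\le(4+\delta)\varepsilon^2n$ with probability at least $1-\delta$.

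Whp we have $L_1(D_p)\le X$ and $L_2(D_p)\le\max\{r,X-L_1(D_p)\}$. Letting $K\to\infty$ completes the proof. ∎

## 6 Weakly subcritical regime: proof of Theorem 2.2

Here $p=p_0$. By (4) and Lemma 4.4, $\mathbb E\sum_v(|S(v)|-1)^2=o(n)$. The sum is at least $(L_1(D_p)-1)^3$, so Markov's inequality gives $L_1(D_p)=o(n^{1/3})$ whp. ∎

## 7 Lattices: proof of Theorem 2.3

Let $G$ be a lattice satisfying the triangle condition. The main step is the following estimate.

**Lemma 7.1.** *At $p=p_c$ we have $\mathbb E\sum_{b\in S(0)}\operatorname{dist}(0,b)<\infty$.*

Until its proof is complete we fix $p=p_c$, and write $\tau=\tau_{p_c}$ and $\nabla=\nabla(p_c)$. As $p\uparrow p_c$, the functions $\tau_p$ increase to $\tau$ and converge to it in $\ell^2$. Fatou's lemma thus gives $\|\tau\|_*^3\le\nabla$.

Let $\tau^{\ge R}(x)$ be the probability that there is an open path from $0$ to $x$ of length at least $R$. Since $\theta(p_c)=0$, it tends to $0$ pointwise as $R\to\infty$. We have $\tau^{\ge R}\le\tau(1-\phi_M)+\tau^{\ge R}\phi_M$. Letting $M$ grow slowly with $R$ and using (3), we obtain even functions $f_R$ with
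$$\tau^{\ge R}\le f_R,\qquad\lim_{R\to\infty}\|f_R\|_*=0.\tag{10}$$

### 7.1 Sums over geodesics

Order paths by length, and then lexicographically by their increments. Let $\pi_A(x,y)$ be the first open path from $x$ to $y$ inside $A\subseteq V$. Each of its subpaths is the first open path between its own endpoints, inside any subset of $A$ that contains it.

For non-negative translation-invariant functions $f,g$ on paths, define
$$\|f\|=\sup_{A\ni0}\mathbb E\sum_xf(\pi_A(0,x)),\qquad(f\star g)(\pi)=\sum_{\pi=\pi_1\pi_2}f(\pi_1)g(\pi_2).$$
The first sum is over the vertices reachable from $0$ in $A$. The second is over the $|\pi|+1$ ways of splitting $\pi$ at a vertex, where $|\pi|$ denotes the length. We claim that
$$\|f\star g\|\le\|f\|\,\|g\|.\tag{11}$$
To see this, fix $j=|\pi_1|$ and reveal the arcs with tail at distance less than $j$ from $0$ in $D_p[A]$. They determine $\pi_A(0,x)$ for every $x$ at distance $j$. The continuation $\pi_2$ is a first open path from $x$ in the set obtained from $A$ by deleting those tails. All arcs inside this set are unrevealed, so the continuations from $x$ contribute at most $\|g\|$ in conditional expectation. Summing over $x$ and $j$ proves (11).

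Let $\Delta(\pi)$ be the displacement from the start of $\pi$ to its end. Clearly
$$\|\mathbf 1\{\Delta=y\}\|\le\tau(y),\qquad\|\mathbf 1\{\Delta=y,\ |\pi|\ge R\}\|\le\tau^{\ge R}(y).\tag{12}$$
Write $f'(\pi)=|\pi|f(\pi)$, so that $(f\star g)'=f'\star g+f\star g'$.

Let $\pi=(v_0,\dots,v_k)$ be a fixed path. Call a family of intervals $[t,s]\subseteq[0,k]$, with integers $t<s$, *realised* if there are pairwise arc-disjoint open paths from $v_s$ to $v_t$, one for each interval. Fix a large integer $L$. An interval is *short* if $s-t\le L$, and *long* otherwise. We define four functions on paths.

- $q(\pi)$ is the probability that some lace on $[0,k]$ is realised.
- $g(\pi)$ is the probability that some realised family of short intervals covers every step $[i,i+1]$ with $L\le i<k-L$. In particular, $g(\pi)=1$ if $k\le2L$.
- $h(\pi)$ is the sum of $\prod_i\tau(v_{s_i}-v_{t_i})$ over all laces on $[0,k]$ consisting of long intervals.
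- $\iota(\pi)=\mathbf 1\{k\le4L\}$. By (2), $\|\iota\|\le CL$.

Constants in this section do not depend on $L$.

### 7.2 Short intervals

**Lemma 7.2.** *For all large $L$ we have $\|g\|\le CL$ and $\|g'\|<\infty$.*

*Proof.* Let $u=L^{-1}g\,\mathbf 1\{3L<|\pi|\le4L\}$. We first show that $\|u\|\le1/2$ for large $L$.

Fix $\pi$ with $3L<|\pi|\le4L$, and fix integers $K,J,R$. For $L\le i<2L$, let $A_i$ be the event that $v_s\to v_t$ for some $t\le i<s$. Then $g(\pi)\le\mathbb P(\bigcap_iA_i)$. Let $A_i^*\subseteq A_i$ be the event that this happens with $s-t\le2R$ and $\operatorname{dist}(v_s,v_t)<R$. It depends only on arcs within graph distance $3R$ of $v_i$ in $G$. Put
$$H_i=\sum_{t\le i<s}\tau(v_s-v_t),\qquad H_i^*=\sum_{t\le i<s}\Big(\tau(v_s-v_t)\mathbf 1\{s-t>2R\}+\tau^{\ge R}(v_s-v_t)\Big),$$
and let $\bar H$ and $\bar H^*$ be their averages over $L\le i<2L$.

The union bound gives $\mathbb P(A_i\setminus A_i^*)\le H_i^*$. The triangle condition forces $p_c<1$, so $\sup_{x\ne0}\tau(x)<1$. By Harris's inequality, there is a constant $c$ with
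$$\mathbb P(A_i^c)\ge\prod_{t\le i<s}\big(1-\tau(v_s-v_t)\big)\ge e^{-cH_i}.$$

Choose $J$ indices independently and uniformly from $[L,2L)$. Let $M_R$ be the size of a ball of radius $6R$ in $G$. Since $\pi$ is self-avoiding, the corresponding vertices are pairwise more than $6R$ apart, except with probability at most $J^2M_R/L$. When they are, the corresponding events $A_i^*$ are independent. Averaging over the indices and using Jensen's inequality gives
$$g(\pi)\le(1-e^{-c\bar H})^J+J\bar H^*+\frac{J^2M_R}{L}\le\frac{\bar H}{K}+(1-e^{-cK})^J+J\bar H^*+\frac{J^2M_R}{L}.$$

Define
$$\Phi(\pi)=|\pi|\,\tau(\Delta(\pi)),\qquad\Phi^*(\pi)=|\pi|\Big(\tau(\Delta(\pi))\mathbf 1\{|\pi|>2R\}+\tau^{\ge R}(\Delta(\pi))\Big).$$
On paths of length in $(3L,4L]$ we have $L\bar H\le\iota\star\Phi\star\iota$ and $L\bar H^*\le\iota\star\Phi^*\star\iota$. Bound the factor $|\pi|$ by the number of ways to split $\pi$. Then (11) and (12) give $\|\Phi\|\le\nabla$ and $\|\Phi^*\|\le3(\tau^{\ge R}*\tau*\tau)(0)$. The latter tends to $0$ as $R\to\infty$, by dominated convergence. Consequently
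$$\|u\|\le C\Big(\frac{\nabla}{K}+(1-e^{-cK})^J+J\|\Phi^*\|+\frac{J^2M_R}{L}\Big).$$
Choosing $K$, $J$ and $R$ large in this order gives $\|u\|\le1/2$ for all large $L$.

Now let $\pi=\pi_1\pi_2$. A short interval covering a step of $\pi_j$, other than its first or last $L$ steps, lies within $\pi_j$. So the BK inequality gives $g(\pi)\le g(\pi_1)g(\pi_2)$. For $|\pi|>4L$, average this over $3L<|\pi_1|\le4L$. We obtain $g\le\iota+u\star g$, and hence $g\le\sum_{j\ge0}u^{\star j}\star\iota$.

By (11), the $j$-th term has norm at most $2^{-j}\|\iota\|$. It vanishes on paths longer than $4L(j+1)$. Both claims follow. ∎

### 7.3 Long intervals

**Lemma 7.3.** *We have $L\|h\|\le\|h'\|\to0$ as $L\to\infty$.*

*Proof.* The inequality holds because $h$ vanishes on paths of length at most $L$.

To bound $h'(\pi)$, we sum over a lace of $N$ long intervals and over one marked vertex of $\pi$. The mark lies on one of the $2N-1$ lines along $\pi$, so $\pi$ is cut into $2N$ pieces. Each interval consists of at most four pieces, and each piece belongs to at most two intervals. Hence at least $N/2$ pieces have length at least $L/4$. There are at most $4^N$ choices for the set of these pieces.

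Fix these choices, and sum over the displacements of the pieces using (11) and (12). Together with the $N$ factors $\tau$ in the definition of $h$, this gives a diagram as in Lemma 4.2(1). By (10), at least $N/2$ of its edges may be given the weight $f_{\lceil L/4\rceil}$, and the others have weight $\tau$. For large $L$, Lemma 4.3 gives
$$\|h'\|\le\sum_{N\ge1}2N\,4^N\,\nabla^N\,\|f_{\lceil L/4\rceil}\|_*^{N/2},$$
which tends to $0$ by (10). ∎

### 7.4 Completing the proof

*Proof of Lemma 7.1.* Let $\pi$ be a path from $0$ to $b\ne0$. Given that $\pi$ is open, the event $\pi_V(0,b)=\pi$ is decreasing in the other arcs. By Lemma 4.1, $b\to0$ requires a lace to be realised by those other arcs, which is an increasing event. Harris's inequality gives
$$\mathbb P(\pi_V(0,b)=\pi,\ b\to0)\le\mathbb P(\pi_V(0,b)=\pi)\,q(\pi).$$
The expectation in the lemma is therefore at most $\|q'\|$.

Consider a realised lace and its maximal runs of consecutive long intervals. Each run is a lace on a segment of $\pi$. Different runs have disjoint segments, because $s_i<t_{i+2}$. The remaining segments, of which the first and last may have length zero, are covered by short intervals. A short interval covering a step of such a segment, other than its first or last $L$ steps, lies within that segment. The BK inequality now gives
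$$q\le\sum_{j\ge0}(g\star h)^{\star j}\star g.$$

By Lemmas 7.2 and 7.3, we can fix $L$ so that $\|g\|\,\|h\|\le1/2$ and both $\|g'\|$ and $\|h'\|$ are finite. By (11) and the product rule for $f\mapsto f'$, the $j$-th term contributes $O_L((j+1)2^{-j})$ to $\|q'\|$. Hence $\|q'\|<\infty$. ∎

*Proof of Theorem 2.3.* Lemma 7.1 shows that $\mathbb E|S(0)|<\infty$ at $p_c$. By reversing arcs, it also shows that $\sup_RW_R<\infty$ at $p_c$.

Let $p=(1+\varepsilon)p_c$ with $0<\varepsilon\le1$, and let $r=\lceil1/\varepsilon\rceil$. By (1) and (2), we have $W_{4r}=O(1)$, $\Gamma(r)=O(\varepsilon)$, and $\mathbb E|B(t)|=O(t)$ for $1\le t\le r$. If $S(0)$ is infinite, then both radii are infinite. Lemma 3.4 therefore gives
$$\theta_{\rm s}(p)\le C(p-p_c)^2.$$
After increasing $C$, this also holds for $p>2p_c$. By Lemma 3.2(c), it implies $\theta_{\rm s}(p)\le C\theta(p)^2$.

For the remaining claims, apply Lemma 3.1(2) in a large box to disjoint sets that both meet its boundary, and let the box increase to $\mathbb Z^d$. This bounds the probability that $C^+(u)$ and $C^-(v)$ are infinite and disjoint by the probability that $u$ and $v$ lie in different infinite components of $G_p$. The latter is zero.

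Almost surely, then, all vertices with infinite in- and out-components lie in a single strong component. By Harris's inequality, each vertex has this property with probability at least $\theta(p)^2>0$. By ergodicity, infinitely many vertices have it. They form the unique infinite strong component, and $\theta_{\rm s}(p)\ge\theta(p)^2\ge c^2(p-p_c)^2$. ∎

## 8 Discussion

The proofs of Theorems 2.1 and 2.2 use the hypercube only through its abelian group structure and Lemma 3.2. They apply to any sequence of finite abelian Cayley graphs for which parts (a), (b) and (d)–(f) of that lemma hold, with $o(1)$ in place of $1/m$.

Several questions are not settled here. In $D(n,p)$ the second largest strong component in the weakly supercritical regime has size $O(1/\varepsilon)$ in probability [24], and precise tail bounds are known inside the critical window [13]. On the hypercube we prove only $L_2(D_p)=o(\varepsilon^2n)$. On lattices we expect $\theta_{\rm s}(p)/\theta(p)^2$ to converge as $p\downarrow p_c$, but we show only that it is bounded. Our arguments use the independence of opposite arcs, so they do not directly cover random orientations of $G_p$. Finally, they say nothing about whether $\beta_{\rm scc}=2\beta$ when the triangle condition fails.

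## References

1. M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108, 1987.
2. M. Aizenman and C. M. Newman. Tree graph inequalities and critical behavior in percolation models. *J. Stat. Phys.* 36, 1984.
3. Y. Alimohammadi, C. Borgs and A. Saberi. Locality of random digraphs on expanders. *Ann. Probab.* 51, 2023.
4. F. Avram and L. Brown. A generalized Hölder inequality and a generalized Szegő theorem. *Proc. Amer. Math. Soc.* 107, 1989.
5. D. J. Barsky and M. Aizenman. Percolation critical exponents under the triangle condition. *Ann. Probab.* 19, 1991.
6. J. van den Berg and H. Kesten. Inequalities with applications to percolation and reliability. *J. Appl. Probab.* 22, 1985.
7. B. Bollobás, C. Gotsman and E. Shamir. Connectivity and dynamics for random subgraphs of the directed cube. *Israel J. Math.* 83, 1993.
8. B. Bollobás and O. Riordan. A simple branching process approach to the phase transition in $G_{n,p}$. *Electron. J. Combin.* 19, 2012.
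9. C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade and J. Spencer. Random subgraphs of finite graphs I. *Random Structures Algorithms* 27, 2005.
10. C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade and J. Spencer. Random subgraphs of finite graphs II. *Ann. Probab.* 33, 2005.
11. D. Brydges and T. Spencer. Self-avoiding walk in 5 or more dimensions. *Comm. Math. Phys.* 97, 1985.
12. R. M. Burton and M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.* 121, 1989.
13. M. Coulson. The critical window in random digraphs. arXiv:1905.00624.
14. R. Fitzner and R. van der Hofstad. Mean-field behavior for nearest-neighbor percolation in $d>10$. *Electron. J. Probab.* 22, 2017.
15. C. Goldschmidt and R. Stephenson. The scaling limit of a critical random directed graph. *Ann. Appl. Probab.* 33, 2023.
16. T. Hara and G. Slade. Mean-field critical behaviour for percolation in high dimensions. *Comm. Math. Phys.* 128, 1990.
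17. R. van der Hofstad and A. Nachmias. Hypercube percolation. *J. Eur. Math. Soc.* 19, 2017. arXiv:1201.3953.
18. M. Kang, C. Koch and A. Pachón. The phase transition in multitype binomial random graphs. *SIAM J. Discrete Math.* 29, 2015.
19. R. M. Karp. The transitive closure of a random digraph. *Random Structures Algorithms* 1, 1990.
20. G. Kozma and A. Nachmias. The Alexander–Orbach conjecture holds in high dimensions. *Invent. Math.* 178, 2009.
21. S. Linusson. A note on correlations in randomly oriented graphs. Preprint, 2009.
22. Y. Liu, L. T. Rolla and Y. Shi. Percolation on bidirected graphs. arXiv:2610.28762.
23. T. Łuczak. The phase transition in the evolution of random digraphs. *J. Graph Theory* 14, 1990.
24. T. Łuczak and T. G. Seierstad. The critical behavior of random digraphs. *Random Structures Algorithms* 35, 2009.
25. C. McDiarmid. General percolation and random graphs. *Adv. Appl. Probab.* 13, 1981.
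26. M. E. J. Newman, P. Grassberger and R. M. Ziff. Strongly-connected percolation on directed lattices. arXiv:2607.24975.
27. A. W. T. de Noronha, A. A. Moreira, A. P. Vieira, H. J. Herrmann, J. S. Andrade Jr. and H. A. Carmona. Percolation on an isotropically directed lattice. *Phys. Rev. E* 98, 2018. arXiv:1808.06644.
28. D. Reimer. Proof of the van den Berg–Kesten conjecture. *Combin. Probab. Comput.* 9, 2000.
29. A. Sapozhnikov. Upper bound on the expected size of the intrinsic ball. *Electron. Commun. Probab.* 15, 2010.
30. Q. Wang and M. Li. Percolation transition of strongly connected clusters in finite dimensions and on complete graphs. arXiv:2605.16987.
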